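# Optimal transport in a rocking ratchet under delayed feedback control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest current that a bounded force of zero mean can generate in an overdamped sawtooth ratchet. The bound holds at every temperature and for every control target, delay and particle number. It is attained by a single-particle feedback law with two switching positions, and it is approached as the delay tends to zero. For the parameters of Loos, Gernert and Klapp, whose feedback current stayed below the adiabatic limit, the optimum exceeds this limit by 14–40% and requires 35–77% less mechanical power. For feedback on the mean position of an infinite ensemble, the outcome depends on temperature. At weak noise a delayed switching rule is asymptotically optimal among all protocols. At the temperature and the smallest amplitude used by those authors, no mean-field or open-loop protocol can exceed the adiabatic limit.

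## I. INTRODUCTION

Feedback is an established way to enhance the transport in Brownian motors [1]. Most is known about flashing ratchets, where state-dependent switching was proposed in Ref. [2] and realized with colloids in Ref. [3]. For these systems the optimal single-particle rule is known [4], and Bellman's principle has been applied numerically to two particles [5]. A time delay degrades the control of a few particles but can synchronize a large ensemble [6]. Recent work on optimal closed-loop control concentrates on the work needed to move a trap [7].

Less is known about rocking ratchets, where the control is a homogeneous force. Its time average must vanish, which couples the decisions taken at different times. Lade showed that the best *slow* drive takes two values, and left fast driving open [8]. The slow limit itself was justified rigorously in Ref. [9]. In noiseless ratchets, resonances can lift the current above its adiabatic value [10], and a drive synchronized with the particle can raise the efficiency [11]. None of these works identifies the largest possible current.

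Our starting point is the study of Loos, Gernert and Klapp (LGK) [12], who switched the force according to the delayed mean particle position. They found numerically that the current can exceed that of a periodic drive with the same period. However, the force retained a small mean, the work increased, and the current never exceeded the adiabatic limit. They asked whether another control target or protocol could pass this limit.

Here we answer that question with four results.

1. We find the exact maximum of the current over all unbiased protocols. At every positive temperature it lies strictly above the current of every slow drive (Sec. IV A).
2. For any finite number of particles, the adiabatic limit can be exceeded at all delays below an explicit value (Sec. IV B).
3. At weak noise, delayed mean-position feedback attains the maximum, with less work than adiabatic driving (Secs. IV C and V).
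4. For the LGK potential at amplitude $F=3k_B\mathcal T/\sigma$, adiabatic driving is exactly optimal among all mean-field and open-loop protocols (Sec. IV D).

Two general tools are borrowed: the verification argument of ergodic control [13], and the use of a maximum of linear functions as a Lyapunov function [14]. All numbers below are evaluations of explicit formulas. No simulations are used.

## II. DEFINITION OF THE MODEL

We set the friction constant to one and write $D=k_B\mathcal T$. Each of $N$ particles obeys

$$
d\chi=[f(t)-V'(\chi)]\,dt+\sqrt{2D}\,dB, \tag{1}
$$

with independent Wiener processes $B$ and a common force $|f|\le F$. The potential has period $L$, height $U$, and a minimum at $z=0$, where the particles start. On the long flank $0<z<\ell_1=aL$ its slope is $\alpha=U/\ell_1$. On the short flank $-\ell_2<z<0$, with $\ell_2=(1-a)L$, its slope is $-\beta=-U/\ell_2$. We take $1/2<a<1$ and abbreviate

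$$
p=F-\alpha,\qquad P=F+\beta,\qquad q=F+\alpha,\qquad Q=\beta-F .
$$

The *LGK parameters* are $D=1$, $U=15$, $L=8$ and $a=0.8$. Lengths are then measured in particle diameters $\sigma$ and times in Brownian times.

A *protocol* is any rule for $f$ that does not anticipate the noise. It has delay $\tau_D$ if $f(t)$ uses positions only up to time $t-\tau_D$. The current and the mean force are

$$
J=\lim_{t\to\infty}\frac{\langle\chi(t)\rangle}{t},\qquad 
\bar f=\lim_{t\to\infty}\frac1t\int_0^t\langle f\rangle\,dt' .
$$

A protocol is *unbiased* if $\bar f=0$. If the first limit does not exist, our upper bounds hold for the upper limit and our lower bounds for the lower limit.

In a *mean-field* protocol ($N=\infty$), the force depends only on time and on the history of the probability density. It is therefore a deterministic function of time, and it could be replayed in open loop. An example is the LGK law

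$$
f(t)=-F\,\mathrm{sign}[\bar z(t-\tau_D)-z_0], \tag{2}
$$

where $\bar z$ is the mean of the position reduced to $[-\ell_2,\ell_1)$, and $\bar z=0$ for $t<0$.

Let $v(f)$ be the stationary velocity under a constant force [1], and let $v_\pm=v(\pm F)$. The adiabatic limit considered by LGK is that of a square wave,

$$
J_{\rm sq}=(v_++v_-)/2 .
$$

We denote by $J_{\rm ad}$, $J_{\rm mf}$ and $J_{\max}$ the suprema of $J$ over unbiased slow, mean-field and arbitrary protocols. The first is the concave envelope of $v$ on $[-F,F]$, evaluated at zero [8]. Clearly

$$
J_{\rm sq}\le J_{\rm ad}\le J_{\rm mf}\le J_{\max}.
$$

We shall use one standard estimate repeatedly. Given any past, let $\Pi$ be the probability that the configuration lies in some set one time unit later, and let $\Pi_0$ be the same probability for free diffusion. Since the drift is bounded, Girsanov's theorem [15] and the Cauchy–Schwarz inequality give

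$$
c\,\Pi_0^2\le\Pi\le C\,\Pi_0^{1/2}, \tag{3}
$$

with positive constants that do not depend on the protocol.

## III. TRANSPORT MECHANISM

We first show where a gain over adiabatic driving can come from. Write $\mathcal L_f=D\partial_z^2+(f-V')\partial_z$ and $\mathcal L_\pm=\mathcal L_{\pm F}$. Define the positive periodic functions

$$
\psi_\pm(z)\propto\int_{z-L}^{z}dy\;e^{[V(z)-V(y)\mp F(z-y)]/D},
$$

normalized to spatial mean one, and set $\phi_\pm(z)=\int_0^z\psi_\pm$. Differentiation shows that $\mathcal L_\pm\phi_\pm$ is constant. Since $\phi_\pm-z$ is periodic, this constant is the stationary velocity:

$$
\mathcal L_\pm\phi_\pm=D\psi_\pm'+(\pm F-V')\psi_\pm=v_\pm . \tag{4}
$$

Now put $\lambda=(v_+-v_-)/2F$ and $h=\phi_--\phi_+$. The function $h$ is periodic, and Eq. (4) shows that it is not constant. From $\mathcal L_+-\mathcal L_-=2F\partial_z$ we obtain

$$
\mathcal L_+h=2F(\psi_--\lambda),\qquad \mathcal L_-h=2F(\psi_+-\lambda). \tag{5}
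$$

For a force alternating between $\pm F$, we follow $\phi_+(\chi)$ while $f=F$ and $\phi_-(\chi)$ while $f=-F$. This quantity has drift $J_{\rm sq}+\lambda f$ and jumps by $\pm h$ at each reversal. Hence

$$
J=J_{\rm sq}+\lambda\bar f+\lim_{t\to\infty}\frac1t\Big\langle\sum_{+\to-}h(\chi)-\sum_{-\to+}h(\chi)\Big\rangle , \tag{6}
$$

where the sums run over the reversals up to time $t$.

An unbiased controller therefore gains only if $h$ is, on average, larger at the end of the positive phases than at the end of the negative ones. It can arrange this by selecting fluctuations of individual particles, or by timing a narrow packet. An infinite ensemble offers only the second option, and diffusion can destroy it.

## IV. ANALYTICAL RESULTS

### A. Largest possible current

For $0<x<\ell_1$ and $0<r<\ell_2$, consider the periodic single-particle law

$$
f_*(z)=\begin{cases}-F,&-r<z<x,\\ +F,&\text{elsewhere in }[-\ell_2,\ell_1).\end{cases} \tag{7}
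$$

Let $E(b,w)=(e^{bw/D}-1)/b$, with $E(0,w)=w/D$. We tie the two switching positions together by

$$
\frac{E(-q,x)}{E(-p,\ell_1-x)}=\frac{E(-Q,r)}{E(P,\ell_2-r)}. \tag{8}
$$

We then define $k\in(-\alpha,\beta)$ by

$$
(k+\alpha)E(-q,x)=(\beta-k)E(-Q,r), \tag{9}
$$

and a periodic function $u$ by

$$
u(z)=\begin{cases}
(\beta-k)\,E(P,-r-z),&-\ell_2\le z\le -r,\\
-(\beta-k)\,E(-Q,z+r),&-r\le z\le0,\\
-(k+\alpha)\,E(-q,x-z),&0\le z\le x,\\
(k+\alpha)\,E(-p,z-x),&x\le z\le\ell_1 .
\end{cases}
$$

Its spatial mean is denoted by $\bar u$.

**Result 1.** *For all $F>0$ and $D>0$,*

$$
J_{\max}=\min\frac{k}{1+\bar u}, \tag{10}
$$

*where the minimum is taken along the curve (8). There is a point on this curve at which the law (7) is unbiased, and there it attains $J_{\max}$. Moreover $J_{\max}>J_{\rm mf}$. Unbiased single-particle protocols with delay $\tau_D>0$ approach $J_{\max}$ as $\tau_D\to0$.*

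*Proof.* Equations (8) and (9) make $u$ continuous at both kinks of $V$. On each of the four intervals,

$$
Du'+(f_*-V')u=k+V',\qquad f_*u=F|u| .
$$

Let $\Phi$ be a primitive of $g=1+u$. For every $|f|\le F$ it follows that

$$
\mathcal L_f\Phi=k+f-(F|u|-fu)\le k+f . \tag{11}
$$

The function $g$ is positive. Indeed, $Dg'=k-F$ at any zero of $g$. If $k\ne F$, all zeros would be crossed in the same direction, which is impossible for a periodic function. If $k=F$, uniqueness for the equation $Dg'=k+V'g-F|g-1|$ would give $g\equiv0$, contradicting $g(x)=1$.

Since $g$ is Lipschitz, Itô's formula applies to $\Phi$. Since $\Phi-(1+\bar u)z$ is bounded, Eq. (11) gives

$$
(1+\bar u)J\le k+\bar f \tag{12}
$$

for every protocol and every particle. Equality holds for $f=f_*(\chi)$.

Each side of Eq. (8) increases continuously from $0$ to $\infty$ in its own variable. The equation therefore defines a continuous curve from $(x,r)=(0,0)$ to $(\ell_1,\ell_2)$. The stationary density under the law (7) is

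$$
\rho_*(z)\propto\int_z^{z+L}dy\,\exp\Big[-\frac1D\int_z^y(f_*-V')\Big]. \tag{13}
$$

Along the curve, $\int f_*\rho_*$ varies continuously from $F$ to $-F$, so it vanishes somewhere. Every point of the curve gives an upper bound on $J_{\max}$, and at this point the bound is attained. This proves Eq. (10).

If $f$ is deterministic, the term discarded in Eq. (11) has average

$$
(F-f)\langle u^+\rangle+(F+f)\langle u^-\rangle\ge2F\min\{\langle u^+\rangle,\langle u^-\rangle\},
$$

where $u^\pm$ are the positive and negative parts of $u$. By Eq. (3), the right-hand side exceeds a fixed positive constant for $t\ge1$. Hence $J_{\rm mf}<J_{\max}$. Small delays are treated in Appendix 1. ∎

For $p,Q\neq0$, integrating the differential equation for $u$ gives the denominator in Eq. (10):

$$
\begin{aligned}
L(1+\bar u)={}&(k-F)\Big(\frac rQ-\frac xq\Big)+(k+F)\Big(\frac{\ell_1-x}{p}+\frac{\ell_2-r}{P}\Big)\\
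&-Du(0)\Big(\frac1Q+\frac1q\Big)-Du(\ell_1)\Big(\frac1p-\frac1P\Big).
\end{aligned}
$$

Table I lists the optimum for the three amplitudes studied by LGK.

**Table I.** Optimal switching positions and currents for the LGK parameters. The last two columns give the mechanical power, defined in Sec. V.

| $F$ | $x$ | $r$ | $J_{\rm sq}$ | $J_{\max}$ | gain | $\dot W_{\rm sq}$ | $\dot W_*$ |
|---|---|---|---|---|---|---|---|
| 3 | 0.471 | 1.367 | 0.510 | 0.579 | 14% | 1.54 | 0.36 |
| 6 | 0.260 | 1.435 | 2.10 | 2.42 | 15% | 13.9 | 8.5 |
| 8 | 0.119 | 1.406 | 2.49 | 3.50 | 40% | 33.0 | 21.3 |

### B. Finite delay and finite particle number

A gain persists when the delay is not small and when several particles share the force.

**Result 2.** *For every finite $N$ and every delay*

$$
0<\tau_D<\tau_c:=\frac{\max h-\min h}{2F\max\psi_+}, \tag{14}
$$

*there is an unbiased protocol with $f=\pm F$ and $J>J_{\rm sq}$.*

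*Proof.* Choose intervals $I_+$ and $I_-$ on which $h$ is within $\epsilon$ of its maximum and of its minimum, respectively. In a phase with force $\pm F$, the controller first waits until the accumulated impulse $\int_0^tf$ is zero. Let $T$ be the first subsequent time at which all particles lie in $I_\pm$ modulo $L$. The controller learns of this at time $T+\tau_D$ and then reverses the force.

By Eq. (3), the waiting times for these configurations have uniformly exponential tails. This has two consequences. First, the mean modulus of the impulse is $O(\ln t)$, so the protocol is unbiased. Second, the mean number of cycles grows at least linearly in $t$.

Equation (5) gives $\mathcal L_+h\ge-2F\lambda$ and $\mathcal L_-h\le2F(\max\psi_+-\lambda)$. We apply these bounds during the two delay intervals of a cycle. The cycle then contributes on average at least

$$
\max h-\min h-2\epsilon-2F\tau_D\max\psi_+
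$$

to the sums in Eq. (6). This is positive for small $\epsilon$. ∎

For the LGK parameters, the estimate $\max h-\min h\ge h(0)-h(5.8)$ gives $\tau_c>0.72$, $0.45$ and $0.30$ for $F=3$, $6$ and $8$. These values lie well above the experimental delays quoted in Ref. [12]. The gain of this particular construction becomes very small at large $N$, because the awaited configurations become rare.

### C. Mean-field control at weak noise

We now return to the mean position as the control target. Let $F>\alpha$, and let $t_1=\ell_1/p$ be the noiseless time needed to climb the long flank. Define

$$
F'=\min\Big\{F,\ \frac{\beta Ft_1}{\ell_2+Ft_1}\Big\},\qquad F_c=a\beta+(1-a)\alpha .
$$

Then $F'<\beta$, and $F'=F$ exactly when $F\le F_c$.

Given a delay $0<\tau_D<t_1$ and a small $\eta>0$, we set $z_0=p(t_1-\tau_D+\eta)$ and repeat the following cycle.

1. Apply $+F$ for a time $\tau_D$, and continue until $\bar z(t-\tau_D)\ge z_0$. Call the total duration $\theta$.
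2. Apply $-F'$ for the time $F\theta/F'$.

Every cycle has exactly zero impulse.

**Result 3.** *For $F>\alpha$,*

$$
\lim_{D\to0}J_{\rm mf}=\lim_{D\to0}J_{\max}=J_0:=\min\Big\{\frac{p}{2a},\ \frac{\beta p}{\beta+p}\Big\}. \tag{15}
$$

*The cycle above attains $J_0$ as $D\to0$ and then $\eta\to0$. For $\alpha<F<F_c$, the unmodified LGK law (2) with $\tau_D=t_1$ and small $z_0>0$ also gives $J\to J_0$ as $D\to0$, with mean force $\bar f\to Fz_0/\ell_1$.*

*Proof.* We start with the upper bound. For a primitive $\phi$ of a periodic Lipschitz function $\psi$, and for any number $\mu$,

$$
\mathcal L_f\phi-\mu f\le D\psi'+H,\qquad H=-V'\psi+F|\psi-\mu| .
$$

Consider two piecewise constant choices of $\psi$, both of spatial mean one:

| $\mu$ | $\psi$ on the long flank | $\psi$ on the short flank | $H$ on both flanks |
|---|---|---|---|
| $p/(2aF)$ | $1/a$ | $0$ | $p/(2a)$ |
| $p/(\beta+p)$ | $P/(\beta+p)$ | $\mu$ | $\beta p/(\beta+p)$ |

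We make $\psi$ continuous by inserting linear ramps of width $\sqrt D$ at both ends of the long flank. On the ramps $H$ does not exceed the listed value, because it is convex in $\psi$ and obeys this bound at both end values. The ramps change the mean of $\psi$ by $O(\sqrt D)$ and give $D\psi'=O(\sqrt D)$. The argument leading to Eq. (12) then yields $J_{\max}\le J_0+O(\sqrt D)$.

Next we follow the cycle without noise. The positive phase lasts $\theta=t_1+\eta$ and leaves the particle just beyond the barrier. By the definition of $F'$,

$$
\frac{F\theta}{F'}>\max\Big\{\frac{\ell_1}{F'+\alpha},\ \frac{\ell_2}{\beta-F'}\Big\}, \tag{16}
$$

so the negative phase carries the particle to the next minimum. The current is $L/[\theta(1+F/F')]$, which tends to $J_0$ as $\eta\to0$.

For the law (2), put $z_0=p\eta$. Without noise, the particle passes $z_0$ at time $\eta$ and the barrier at time $t_1$. The force is therefore negative exactly during $(t_1+\eta,2t_1)$. For $F<F_c$ and small $\eta$, this interval is longer than the right-hand side of Eq. (16). The motion thus has period $2t_1$, current $L/2t_1=J_0$, and mean force $F\eta/t_1$.

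Appendix 2 shows that both cycles persist at weak noise, uniformly in time. ∎

We can now compare with slow driving. As $D\to0$, the velocity $v(f)$ tends to zero on $[-\beta,\alpha]$ and to $(f-\alpha)(f+\beta)/(f+\beta-\alpha)$ for $f>\alpha$ [1,11]. The convergence is uniform on $[-F,F]$ because $v$ is monotone and its limit is continuous.

For $\alpha<F\le\beta$, the concave envelope is the chord between $-F$ and $F$, so $J_{\rm ad}\to pP/[2(\beta+p)]$. Consequently

$$
\lim_{D\to0}\frac{J_{\rm mf}}{J_{\rm ad}}=\min\Big\{1+\frac{(1-a)p}{aP},\ \frac{2\beta}{P}\Big\}. \tag{17}
$$

This ratio exceeds one throughout $\alpha<F<\beta$. Its largest value is $2/(2\sqrt2-1)\approx1.094$, reached at $a=1/\sqrt2$ and $F=F_c$. For $F\ge\beta$, slow alternation between $F$ and $-\beta$ already gives $J_0$, so no gain remains as $D\to0$.

Synchronized noiseless cycles of this kind were described by Sokolov [11]. What Result 3 adds is that no protocol is faster, and that delayed mean-field feedback maintains the optimal cycle at weak noise.

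### D. Mean-field control at finite temperature

The mean-field gain in Eq. (17) can disappear completely when diffusion spreads the packet.

**Result 4.** *For the LGK parameters with $F=3$, and on an open neighborhood of these parameters, every mean-field or open-loop protocol satisfies*

$$
J\le J_{\rm sq}+\lambda\bar f . \tag{18}
$$

*In particular, $J_{\rm mf}=J_{\rm ad}=J_{\rm sq}$.*

A pointwise inequality such as Eq. (11) cannot prove this, since it would also hold for a single particle and contradict Result 1. We use three test functions and choose among them according to their ensemble averages.

*Proof.* Set $A_+=\phi_+-0.3$ and $A_-=\phi_-+0.025$. Appendix 3 constructs a function $A_0$, with $A_0-z$ periodic, such that

$$
\begin{aligned}
\mathcal L_-A_+-v_-&\le1.8\,(A_0-A_+),\\
\mathcal L_+A_--v_+&\le6Q\,(A_0-A_-),\\
\mathcal L_+A_0-v_+&\le2\,(A_+-A_0),\\
\mathcal L_-A_0-v_-&\le0.2\,(A_--A_0).
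\end{aligned} \tag{19}
$$

In addition, $\mathcal L_+A_+=v_+$ and $\mathcal L_-A_-=v_-$ by Eq. (4).

Let $M(t)=\max_i\langle A_i(\chi(t))\rangle$. If the index $i$ attains the maximum, the right-hand sides belonging to $A_i$ in Eq. (19) have nonpositive averages. Hence $\langle\mathcal L_\pm A_i\rangle\le v_\pm$ for both signs.

Because $f(t)$ is deterministic, it can be taken out of the average:

$$
\frac{d}{dt}\langle A_i\rangle=\frac{F+f}{2F}\langle\mathcal L_+A_i\rangle+\frac{F-f}{2F}\langle\mathcal L_-A_i\rangle\le J_{\rm sq}+\lambda f .
$$

The function $M$ is Lipschitz, and at almost every time its derivative equals that of a maximizing $\langle A_i\rangle$. Since $M-\langle\chi\rangle$ is bounded, integration gives Eq. (18). ∎

At this amplitude, the ceiling observed by LGK therefore applies to every control target built from the density, with any delay and any waveform. By Result 2, the same ceiling can be exceeded for every finite $N$.

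## V. ENTROPY PRODUCTION AND WORK

As in Ref. [12], the work is $\int f\,d\chi$. For a mean-field protocol, or for any positive delay, the force is independent of the current noise increment. The mean power is then the time average of $\langle f(f-V')\rangle$.

For the slow square wave this gives $\dot W_{\rm sq}=F(v_+-v_-)/2$. For the delayed version of the optimal law, Appendix 1 gives

$$
\dot W_*:=\lim_{\tau_D\to0^+}\dot W=F^2-\int_{-\ell_2}^{\ell_1}dz\,f_*V'\rho_* . \tag{20}
$$

Table I shows that $\dot W_*<\dot W_{\rm sq}$ at all three amplitudes. The current is thus increased and the work reduced at the same time. This comparison concerns mechanical work only and omits the cost of measuring and processing information.

The mean-field cycle of Sec. IV C also saves work. In the limit of Result 3, the force is $F$ along the long flank and $-F'$ along the short one. The work per unit distance is therefore

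$$
\dot W/J=aF-(1-a)F'. \tag{21}
$$

For $\alpha<F<\beta$, the corresponding adiabatic value is $F$. The ratio in Eq. (17) is below $1/a$, so the power is also smaller than the adiabatic one, although the current is larger.

For mean-field control, the internal energy and the Shannon entropy of the periodic density stay bounded at long times. The mean entropy production rate is then $\dot W/\mathcal T$ [16], and it falls by the same factor as the power. For $a=0.8$ and $\alpha<F\le F_c$, work and entropy production per unit distance are both 60% of their adiabatic values.

## VI. CONCLUSION

We have obtained the exact maximal current of a sawtooth ratchet rocked by a bounded, unbiased force. The adiabatic limit can be passed in two ways. Feedback on finitely many particles works at every temperature and tolerates a finite delay. Feedback on the mean position works at weak noise for $\alpha<F<\beta$, where it is asymptotically optimal and also reduces the dissipation. For the LGK parameters at $F=3$, mean-field control cannot pass the limit, so the controller must respond to fluctuations.

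Two problems remain open. We have not determined $J_{\rm mf}$ for the LGK parameters at $F=6$ and $8$, where we know only that $J_{\rm ad}\le J_{\rm mf}<J_{\max}$. We have also not found the exact optimum at fixed positive temperature when the delay is fixed and nonzero, or when $1<N<\infty$. The single-particle law needs only position tracking and two thresholds, so it could be tested with techniques like those of Ref. [3].

## APPENDIX

### 1. Small delays

Take the unbiased law (7) and apply it with a delay, $f(t)=f_*(\chi(t-\tau_D))$. This force differs from $f_*(\chi(t))$ only in two cases: the particle has moved farther than $\tau_D^{1/4}$ during the delay, or it lies within $\tau_D^{1/4}$ of a switching position. The first case has vanishing probability because the drift is bounded, and the second by Eq. (3). For $t\ge1$, the probability of a mismatch is thus at most some $\delta(\tau_D)$ that tends to zero with $\tau_D$.

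Let $A$ be a bounded periodic function. The equation $\mathcal L_{f_*}w=\int A\rho_*-A$ has a periodic solution with Lipschitz derivative. Itô's formula gives

$$
\int_{t}^{t+n}\Big(\langle A\rangle-\int A\rho_*\Big)dt'=\int_t^{t+n}\langle(f-f_*)w'\rangle\,dt'+O(1)=O(\delta n+1).
$$

We choose $A=f_*$, $V'$ and $f_*V'$ in turn. It follows that the mean force, the current and the power differ by $O(\delta)$ from $0$, $J_{\max}$ and the value (20).

To remove the bias exactly, we run the delayed law in blocks of length $n=1,2,\dots$. After each block we apply a constant force $\pm F$ for the deterministic time that cancels the expected impulse of that block. These corrections occupy a fraction $O(\delta)$ of the time. The expected impulse up to time $t$ is $O(\sqrt t)$, so $\bar f=0$.

### 2. Persistence of the cycles at weak noise

Put $\kappa=D^{1/4}$ and consider a bounded time interval. With probability $1-o(1)$, uniformly in the starting point, the integrated noise stays below $\kappa$. Since the drift is bounded, the exceptional event contributes $o(1)$ to the mean displacement and the mean work. Outside this event the following statements hold.

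- On a flank, the path stays within $2\kappa$ of the noiseless one.
- Under $+F$ the drift is at least $p>0$, so each kink is passed in a time $O(\kappa)$.
- Under $-F'$ the drift points toward the minima. A path that reaches a minimum stays within $2\kappa$ of it.

Under $-F'$ the particle also cannot linger at a maximum. By Tanaka's formula [15], its distance from the maximum is a sum of three terms: a drift of at least $\min\{F'+\alpha,\beta-F'\}$, a nonnegative local time, and a martingale with the same quadratic variation as the noise. With probability $1-o(1)$ this martingale also stays below $\kappa$. The particle then leaves an $O(\kappa)$ neighborhood of the maximum within a time $O(\kappa)$ and does not return.

A negative phase obeying Eq. (16) therefore brings *any* initial distribution to within $o(1)$ of the minima, apart from a mass $o(1)$. Errors cannot accumulate from one cycle to the next.

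At time $s$ into the following positive phase, $\bar z=ps+o(1)$ until the barrier is approached. Hence $\theta=t_1+\eta+o(1)$ in every cycle, and the mean displacement is $L+o(1)$. The work converges to its noiseless value in the same way.

For the law (2), the sign of $\bar z-z_0$ is undetermined only in windows of length $o(1)$ around the passages of $z_0$ and of the barrier. One delay later, the force is undetermined in windows of the same length. During those windows the packet is either inside the short flank or near the minimum.

The packet stays narrow there. Indeed, $V$ is convex on $(-\ell_2,\ell_1)$, so the distance between two paths driven by the same force grows by at most $O(\kappa)$. The next two passages take place under $+F$, and their windows are again set only by the width of the packet. By induction, every cycle has duration $2t_1+o(1)$, displacement $L+o(1)$ and impulse $2F\eta+o(1)$.

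### 3. Construction of $A_0$

For the LGK parameters with $F=3$ we have $p=0.65625$, $P=12.375$, $q=5.34375$ and $Q=6.375$. Solving Eq. (4) gives

$$
v_+=1.02163,\qquad v_-=-0.002512,\qquad \lambda=0.17069 .
$$

With $s=z+1.6$, the functions $\psi_\pm$ are as follows.

| | $-1.6\le z\le0$ | $0\le z\le6.4$ |
|---|---|---|
| $\psi_+$ | $0.08256+1.4521\,e^{-Ps}$ | $1.55677-1.47421\,e^{-pz}$ |
| $\psi_-$ | $-0.000394+23.250\,e^{-Qs}$ | $0.000470+23.249\,e^{-q(6.4-z)}$ |

The rounding errors are far smaller than the margins below.

On $[-1.6,6.4]$ we set $A_0=\varepsilon e^{-5z}+\Theta$, with $\varepsilon=4\times10^{-5}$, $y=z-4$, and

$$
\Theta=\begin{cases}0.2\,e^{5y},&y\le0,\\ 0.2+y+2.5y^2-by^3,&0\le y\le2.4 .\end{cases}
$$

The condition $A_0(6.4)=A_0(-1.6)+8$ fixes $b=0.6424\ldots$. We continue the function by $A_0(z+8)=A_0(z)+8$.

On this cell $A_0$ is positive and continuously differentiable. At the barrier its slope jumps downward, from $1.90$ to $-0.60$. Rounding off this corner on a tiny interval makes $A_0''$ large and negative there, and it changes $A_0$ arbitrarily little. It therefore suffices to prove strict inequalities away from the corner.

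By Eq. (5), the four lines of Eq. (19) follow from

$$
\begin{aligned}
X_1&:=\psi_+-0.3\phi_++0.3A_0>\lambda-0.09\approx0.0807,\\
X_2&:=\psi_-+Q\phi_--QA_0<\lambda-0.025Q\approx0.0113,\\
X_3&:=\mathcal L_+A_0+2A_0-2\phi_+<v_+-0.6\approx0.4216,\\
X_4&:=\mathcal L_-A_0+0.2A_0-0.2\phi_-<v_-+0.005\approx0.00249 .
\end{aligned}
$$

On the long flank we shall use $\phi_\pm\ge0$ together with

$$
\phi_+\ge1.5567z-2.2465,\qquad 
\psi_-+Q\phi_-\le0.0005+0.003z+51e^{-q(6.4-z)}. \tag{22}
$$

**Interval $[-1.6,0]$.** The terms containing $\Theta$ are below $10^{-7}$, and $\varepsilon e^{-5z}=0.1192\,e^{-5s}$.

1. Since $\phi_+\le0$, we have $X_1\ge\psi_+>0.0825$.
2. Integrating Eq. (4) gives $\psi_-+Q\phi_-=\psi_-(0)+v_-z$. Hence $X_2<0.0046$.
3. We have $X_3\le-4.1e^{-5s}+0.265+0.235e^{-Ps}<0.27$.
4. We have $X_4\le-0.79e^{-5s}+0.73e^{-Qs}+10^{-7}\le10^{-7}$.

**Interval $[0,4]$.**

1. The function $\psi_+-0.3\phi_+$ is concave, and its end values exceed $0.0825$ and $0.206$. Hence $X_1>0.0825$.
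2. By Eq. (22), $X_2<0.0096$ for $z\le3$. On $[3,4]$ we have $QA_0>0.008$, so $X_2<0.0127-0.008$.
3. We have $X_3\le0.001+6.06e^{5y}-2\phi_+$, which is below $0.05$ for $z\le3$. On $[3,4]$, inserting Eq. (22) gives a convex upper bound that is negative at both ends.
4. Since $25-5q+0.2<0$, the contribution of $\Theta$ is negative. Hence $X_4\le(25+5q+0.2)\varepsilon<0.0021$.

**Interval $[4,6.4]$.** The terms containing $\varepsilon$ are below $10^{-10}$, and $\Theta\ge0.2+y+0.95y^2$.

1. Since $\psi_+$ increases and stays below $1.557$, we have $X_1\ge0.206+0.3(0.2-0.557y+0.95y^2)>0.2$.
2. From $\Theta'\le1+5y\le5\Theta$ we get $\Theta\ge8.1e^{-5(2.4-y)}$. The exponential term in Eq. (22) is thus at most $6.3\Theta$, and $X_2\le0.0197-0.075\Theta<0.005$.
3. By Eq. (22), $X_3\le-1.9-1.68y+3.74y^2-1.28y^3$. For $y\ge0$ this cubic is largest near $y=1.69$, where it is below $-0.2$.
4. We have $X_4\le-0.3-30y+11y^2<0$.

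This proves Eq. (19). All inequalities are strict on compact intervals. They therefore survive small changes of $U$, $L$, $a$, $F$ and $D$, with $b$ readjusted, which completes the proof of Result 4.
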